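\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem \ref{straight}}
\newtheorem*{thmB}{Theorem \ref{universal}}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\G}{\Gamma}
\newcommand{\AG}{A_\Gamma}
\newcommand{\DG}{\mathcal D_\Gamma}
\newcommand{\PG}{\mathcal P_\Gamma}
\newcommand{\Sal}{\mathbb S}
\newcommand{\Cone}{\mathsf C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}

\title{The Space of CAT(0) Actions of a Right-angled Artin Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

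\begin{document}
\maketitle

\begin{abstract}
Let $\DG$ be the space of geometric actions of a right-angled Artin group $\AG$ on CAT(0) spaces, topologized by translation lengths. We prove that every such action can be straightened: the flat metrics it induces on the standard tori fit together to give a non-positively curved metric on the Salvetti complex. The finite-dimensional space of these metrics is therefore a retract of $\DG$. We then show that $\DG$ need not be contractible, or even connected. Every finite simplicial complex is a retract of $\DG$ for some $4$-dimensional $\AG$ with finite outer automorphism group.
\end{abstract}

\section{Introduction}

A free abelian group acts freely and cocompactly on Euclidean space, and a free group acts in the same way on a tree. In each case the set of all such actions is a contractible space: the space of positive definite quadratic forms in the first case, and Culler--Vogtmann's Outer space \cite{CuVo} in the second. Right-angled Artin groups interpolate between these examples. The group $\AG$ has a generator for each vertex of a finite graph $\G$ and a commutation relation for each edge, and it acts freely and cocompactly on a CAT(0) space, the universal cover of its Salvetti complex $\Sal$. One would expect the CAT(0) actions of $\AG$ to form a contractible space as well.

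This was the motivation for the work of Charney, Crisp and Vogtmann on $2$-dimensional groups \cite{CCV}. As Charney, Stambaugh and Vogtmann explain in the introduction to \cite{CSV}, they were not able to prove contractibility for any suitable space of CAT(0) actions, and a different route was taken. The space of \cite{CSV} consists of a restricted family of cube complexes with right-angled cells. Bregman, Charney and Vogtmann \cite{BCV} enlarged it to a contractible space for all of $\Out(\AG)$ by letting the cubes become parallelotopes, but only in certain allowable ways. Many actions are left out, among them the skewed Salvetti complexes of Croke and Kleiner \cite{CrKl}.

In this paper we return to the space of all actions. Call an action \emph{geometric} if it is a proper, cocompact, isometric action on a proper CAT(0) space $X$. Its length function is $\ell_X(w)=\inf_x d(x,wx)$, and we let
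$$\DG\subset \R^{\AG}$$
be the set of length functions of geometric actions, with the product topology. Let $\PG$ be the finite-dimensional space of non-positively curved metrics on $\Sal$ in which every cube is a Euclidean parallelotope.

By the Flat Torus Theorem, a geometric action determines a flat metric on the torus of $\Sal$ corresponding to each clique of $\G$. There is no evident reason for the resulting metric on $\Sal$ to be non-positively curved, since $X$ may have many more cells than $\widetilde\Sal$, or no cell structure at all. Our first theorem says that it always is.

\begin{thmA}
For any graph $\G$ and any geometric action of $\AG$, the induced flat metrics on the standard tori define a non-positively curved metric on $\Sal$. The resulting map $\DG\to\PG$ is a retraction.
\end{thmA}

Thus the angles between commuting generators that occur in CAT(0) actions are exactly those which pass the link condition at the single vertex of $\Sal$. If $\AG$ is $2$-dimensional they form a convex set. Our main theorem shows that in dimension $4$ their topology is arbitrary.

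\begin{thmB}
Let $W\subset\R^n$ be a non-empty compact real algebraic set defined over $\Q$. There is a $4$-dimensional right-angled Artin group $\AG$, with $\Out(\AG)$ finite, such that $W$ is a retract of an open and closed subset $\mathcal U\subset\DG$. The copy of $W$ lies in $\PG$, and $\mathcal U$ does not contain the standard action on $\widetilde\Sal$.
\end{thmB}

\begin{corollary*}
Every finite simplicial complex is a retract of some $\DG$. The same is true for any space of actions through which the inclusion $\PG\to\DG$ factors continuously.
\end{corollary*}

So there is no general contractibility theorem for spaces of CAT(0) actions, even if one considers only cube complexes with parallelotope cells. A restriction on the angles, such as the allowability condition of \cite{BCV}, cannot be avoided. For the groups in the theorem the spine of \cite{CSV} is a single point, while $\DG$ can have any number of components and non-trivial homology in any degree.

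The proof of Theorem \ref{straight} uses only the convexity of displacement functions and the normal form in $\AG$. For Theorem \ref{universal} we show that an induced square in $\G$ forces a polynomial equation on the cosines of the angles, valid in every geometric action. The equations are homogeneous only in degenerate cases. For instance we can force a cosine to satisfy $t=2t^2$, whose roots give the right angle of the standard action and an isolated angle of $\pi/3$. We then transport values along long chains of cliques and assemble the equations into an arithmetic circuit.

Encoding arithmetic by small configurations is the method of Mn\"ev \cite{Mnev}, used also by Kapovich and Millson \cite{KaMi}. Our equations are those of Gaussian conditional independence. Universality questions for them were raised in \cite{BDKS} and studied by Boege \cite{Boege}, in a setting where one may also require quantities to be non-zero. That is not possible here, and we must in addition keep the dimension bounded and the curvature non-positive. The angles between commuting generators appear, for graph manifolds and similar groups, in the geometric data of Croke and Kleiner \cite{CrKl2}. Length functions of right-angled Artin groups acting on right-angled complexes were studied by Vijayan \cite{Vij}.

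We refer to \cite{BH} for the standard facts about CAT(0) spaces used below.

\section{Parallelotope metrics}

Fix a finite simplicial graph $\G$ with vertex set $V$. For $U\subseteq V$ let $A_U$ be the subgroup generated by $U$. We count the empty set as a clique, and the \emph{dimension} of $\AG$ is the largest size of a clique. For a clique $C$ we identify $A_C$ with $\Z^C\subset\R^C\subset\R^V$. The Salvetti complex is the union of the \emph{standard tori} $\R^C/\Z^C$. The lift $E_C\subset\widetilde\Sal$ of such a torus through the base vertex is a \emph{standard flat}.

\subsection{Gram forms}

\begin{definition}
A \emph{Gram form} $g$ on $\G$ is a choice of numbers $g(v,w)=g(w,v)$, for $v$ and $w$ equal or adjacent, which defines a positive definite inner product on $\R^C$ for every clique $C$.
\end{definition}

A Gram form turns each cube of $\Sal$ into a parallelotope. Write $\Sal_g$ for the resulting length space. Let
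$$\Cone_g=\bigcup_{C\text{ a clique}}\R^C\ \subset\ \R^V,$$
with the path metric obtained from the norms $|\cdot|_g$. This is the Euclidean cone on the link of the vertex of $\Sal_g$. By the link condition and Berestovskii's theorem \cite[II.5.2, II.3.14]{BH}, $\Sal_g$ is non-positively curved if and only if $\Cone_g$ is CAT(0). We identify $\PG$ with the set of Gram forms having this property. It contains the \emph{standard} form, in which every clique is orthonormal.

\subsection{The Gram form of an action}

Let $\AG$ act geometrically on $X$. By the Flat Torus Theorem \cite[II.7.1]{BH}, each $A_C$ acts as a lattice of translations on a convex subspace of $X$ isometric to a Euclidean space. Hence $\ell_X^2$ is a positive definite quadratic form on $A_C$. These forms make up a Gram form $g_X$, given by
$$g_X(v,v)=\ell_X(v)^2,\qquad 2g_X(v,w)=\ell_X(vw)^2-\ell_X(v)^2-\ell_X(w)^2 .$$
It depends continuously on $\ell_X\in\DG$.

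\begin{proposition}\label{flats}
Let $g\in\PG$ and $X=\widetilde\Sal_g$. Then every standard flat is convex in $X$, every $\R^C$ is convex in $\Cone_g$, and $g_X=g$.
\end{proposition}

\begin{proof}
It is enough to consider a maximal clique $C$. Let $E'\subset X$ be an $A_C$-invariant flat given by the Flat Torus Theorem, and let $p\colon\widetilde\Sal\to E_C$ be the cubical nearest-point projection. Since $p$ is $A_C$-equivariant, it induces a homotopy equivalence of tori $E'/A_C\to E_C/A_C$. Thus $p(E')=E_C$.

Suppose a cube $Q$ projects onto a top-dimensional cube of $E_C$. A hyperplane separating $Q$ from $E_C$ would cross all the hyperplanes dual to that cube, so its label would be adjacent to every vertex of $C$. By maximality of $C$ there is no such hyperplane, and $Q$ has dimension $|C|$. So $Q\subset E_C$.

It follows that $E'$ contains the interior of every top-dimensional cube of $E_C$, and hence contains $E_C$. By invariance of domain $E'=E_C$. Thus $E_C$ is convex, and its metric is its path metric, which is $|\cdot|_g$. The statement about $\Cone_g$ follows by looking near the base vertex.
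\end{proof}

If $g'$ is close to $g$, the identity map $\Sal_g\to\Sal_{g'}$ has bi-Lipschitz constant close to $1$. So the map $\PG\to\DG$ sending $g$ to the length function of $\widetilde\Sal_g$ is continuous. By Proposition \ref{flats} it is an embedding, and we regard $\PG$ as a subspace of $\DG$.

\subsection{Centralizers}

The centralizer of a generator $v$ is $A_{\st(v)}$ \cite{Ser}. We will use the following well-known fact; compare \cite{Ruane}.

\begin{lemma}\label{centralizer}
Let $G$ act geometrically on $X$, let $F\subset G$ be finite and let $c\geq0$. Then
$$X(F,c)=\{x\in X\mid d(x,fx)\leq c\text{ for all }f\in F\}$$
is closed and convex, and the centralizer of $F$ acts on it cocompactly.
\end{lemma}

\begin{proof}
Displacement functions are convex. Choose a compact set $K$ with $GK=X$. If $wK$ meets $X(F,c)$, then by properness the tuple $(w^{-1}fw)_{f\in F}$ belongs to a fixed finite set. Elements $w$ giving the same tuple lie in the same right coset of the centralizer.
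\end{proof}

We also need to replace geodesics by edge paths. Let a group $H$ with a finite generating set act geometrically on $Y$, and fix $y\in Y$. There is a constant $D$ with the following property. For any geodesic $\gamma$ from $hy$ to $h'y$ there are an edge path $h=w_0,\dots,w_m=h'$ in the Cayley graph and points $\gamma_0,\dots,\gamma_m$, in order along $\gamma$, such that $d(w_iy,\gamma_i)\leq D$ and every point of $\gamma$ is within $D$ of some $\gamma_i$. To see this, sample $\gamma$ at unit intervals, choose nearby orbit points, and join consecutive ones by words of bounded length. We say that such a path \emph{tracks} $\gamma$.

\section{Straightening}

Throughout this section $\AG$ acts geometrically on $X$, we fix $x_0\in X$, and $g=g_X$. Set
$$B=\bigcup_{C\text{ a clique}}A_C .$$
We will show that $Bx_0$ is quasiconvex in $X$, and then recover $\Cone_g$ as a convex subset of an asymptotic cone of $X$.

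\subsection{Prefixes}

Recall the normal form for $\AG$ (see \cite{Cha}). The letters of a reduced word for $w$ are partially ordered by the transitive closure of the following relation: one letter precedes another if it is further to the left and their labels in $V$ are equal or non-adjacent. The reduced words for $w$ are exactly the linear extensions of this order. For $U\subseteq V$, the \emph{$U$-prefix} of $w$ consists of those letters which, together with all their predecessors, have labels in $U$. The distance from $w$ to $A_U$ in the word metric is the number of letters outside the $U$-prefix.

For $v\in V$ let $h_v(w)$ be the exponent sum of $v$ in the $\st(v)$-prefix of $w$. Then $h_v(w)\neq0$ if and only if $v$ is the label of a minimal letter of $w$. The set
$$I(w)=\{v\in V\mid h_v(w)\neq0\}$$
is therefore a clique.

\begin{lemma}\label{prefix}
Let $v\in V$ and $w\in\AG$.
\begin{enumerate}
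\item If $w'$ is adjacent to $w$ in the Cayley graph and $h_v(w')\neq h_v(w)$, then $w$ and $w'$ both lie in $A_{\st(v)}$.
\item If $w\in B$ and $h_v(w)\neq0$, then $w\in A_{\st(v)}$.
\item $d(w,A_{I(w)})\leq\sum_{u\in I(w)}d(w,A_{\st(u)})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume that $w'$ is obtained from $w$ by adding a maximal letter $s$. Then $s=v^{\pm1}$ and $s$ belongs to the $\st(v)$-prefix of $w'$. A letter of $w$ with label outside $\st(v)$ would precede $s$, so there is no such letter.

(2) The labels of the letters of $w$ form a clique containing $v$.

(3) Write $I=I(w)$, and consider the letters which lie in the $\st(u)$-prefix for every $u\in I$. This set is closed under taking predecessors. We claim that all its labels lie in $I$. If not, choose a letter $s$ in it which is minimal among those with label outside $I$. The label of $s$ is adjacent to every vertex of $I$, so an immediate predecessor of $s$ would also have label outside $I$. Hence $s$ is a minimal letter of $w$, and its label lies in $I$ after all. The claim shows that each letter outside the $I$-prefix is outside the $\st(u)$-prefix for some $u\in I$.
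\end{proof}

\subsection{Geodesics between standard flats}

\begin{lemma}\label{quasiconvex}
There is a constant $R$ such that, for all $b,b'\in B$, the geodesic from $bx_0$ to $b'x_0$ lies in the $R$-neighborhood of $Bx_0$.
\end{lemma}

\begin{proof}
Let $b=w_0,\dots,w_m=b'$ track the geodesic, with constant $D$ and points $\gamma_i$. Fix $i$ and $v\in I(w_i)$.

Follow the path from $w_i$ back to $w_0$. If $h_v$ changes along the way, we meet $A_{\st(v)}$ by Lemma \ref{prefix}(1). If it does not, then $h_v(b)\neq0$, and $b\in A_{\st(v)}$ by Lemma \ref{prefix}(2). The same applies in the other direction. So there are $j\leq i\leq k$ with $w_j,w_k\in A_{\st(v)}$.

These two elements commute with $v$, so $v$ moves both $\gamma_j$ and $\gamma_k$ by at most $c=d(x_0,vx_0)+2D$. By Lemma \ref{centralizer}, $\gamma_i$ lies in $X(\{v\},c)$, and this set is contained in a bounded neighborhood of $A_{\st(v)}x_0$. Thus $d(w_i,A_{\st(v)})\leq R_1$, for a constant $R_1$ which depends only on the action and $x_0$.

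This holds for every $v\in I(w_i)$. By Lemma \ref{prefix}(3), $w_i$ is within $|V|R_1$ of $B$.
\end{proof}

\subsection{The retraction}

\begin{theorem}\label{straight}
For every geometric action of $\AG$ on a CAT(0) space $X$, the form $g_X$ lies in $\PG$. The map $\ell_X\mapsto g_X$ is a retraction $\DG\to\PG$.
\end{theorem}

\begin{proof}
Fix a non-principal ultrafilter $\omega$, and let $X_\omega$ be the ultralimit of the pointed spaces $(X,d/n,x_0)$. It is CAT(0) \cite[II.3.10]{BH}. For $\xi\in\Cone_g$ the coordinatewise integer part $\lfloor n\xi\rfloor$ is an element of $B$, and we define
$$\iota\colon\Cone_g\to X_\omega,\qquad \iota(\xi)=\big(\lfloor n\xi\rfloor x_0\big)_n .$$

For $z,z'\in A_C$, the distance $d(zx_0,z'x_0)$ differs from $|z-z'|_g$ by a bounded amount. So $\iota$ restricts to an isometric embedding on each $\R^C$, and in particular it is $1$-Lipschitz. The word distance between two elements of $B$ is at least the $\ell^1$-distance between their images in the abelianization $\Z^V$. Since the orbit map is a quasi-isometry, $\iota$ is injective.

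The geodesic $\sigma$ from $\iota(\xi)$ to $\iota(\eta)$ is the ultralimit of the geodesics from $\lfloor n\xi\rfloor x_0$ to $\lfloor n\eta\rfloor x_0$. By Lemma \ref{quasiconvex}, each point of $\sigma$ is represented by a sequence $(b_nx_0)$ with $b_n\in B$ of length $O(n)$. For $\omega$-almost all $n$ the $b_n$ lie in the same $A_C$, and the point is $\iota(\lim_\omega b_n/n)$. Thus the image of $\iota$ is convex.

Now $\sigma$ is covered by the finitely many closed convex sets $\iota(\R^C)$, each of which meets it in an interval. Since $\iota$ is injective, $\sigma$ is the image of a piecewise linear path from $\xi$ to $\eta$ of the same length. Hence $\iota$ is an isometry onto a convex subspace of $X_\omega$, and $\Cone_g$ is CAT(0).

This proves the first statement. The second follows from Proposition \ref{flats}.
\end{proof}

\section{Examples}

\subsection{Two-dimensional groups}

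If $\G$ is complete then $\PG$ is the space of all inner products on $\R^V$, and if $\G$ has no edges it is the space of metrics on a rose. Both are convex, and convexity persists in dimension two.

\begin{proposition}\label{dimtwo}
If $\G$ has no triangles, the lengths of the generators and the angles between adjacent generators which occur in geometric actions of $\AG$ form a convex set. In particular $\PG$ is contractible.
\end{proposition}

\begin{proof}
By Theorem \ref{straight} the set in question is $\PG$. The link of the vertex of $\Sal_g$ is a graph, and each of its edges has length $\theta$ or $\pi-\theta$, where $\theta$ is the angle between two adjacent generators. It is CAT(1) exactly when each embedded cycle has length at least $2\pi$. These conditions are linear inequalities in the angles and do not involve the lengths.
\end{proof}

\subsection{Suspended squares}

In higher dimensions the conditions are no longer linear. The next lemma is the source of all the equations in Section \ref{sec:universal}.

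\begin{lemma}\label{square}
Let $a,b,a',b'$ be the consecutive vertices of an induced $4$-cycle of $\G$. Suppose that
$$\st(b)\cap\st(b')=\{a,a'\}\sqcup Z,$$
where $Z$ is a clique, possibly empty, whose vertices are adjacent to $a$ and $a'$. Then for any geometric action of $\AG$, the components of $a$ and $b$ perpendicular to $\R^Z$ are orthogonal with respect to $g=g_X$.
\end{lemma}

\begin{proof}
The centralizer of $\{b,b'\}$ is $H=\langle a,a'\rangle\times A_Z$, where the first factor is free of rank $2$. Let $\hat b\in\R^{Z\cup\{b\}}$ be a unit vector perpendicular to $\R^Z$. We must show that $g(a,\hat b)=0$.

Choose a flat for the clique $Z\cup\{a,b\}$ as in the Flat Torus Theorem. Take a ray in this flat in the direction $\hat b$, and let $\beta$ be its Busemann function. The ray stays a bounded distance from an orbit of $A_{Z\cup\{b\}}$, and $H$ commutes with this group. So $H$ fixes the endpoint of the ray, and
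$$\beta(hx)=\beta(x)-\chi(h)\qquad(h\in H,\ x\in X)$$
for a homomorphism $\chi\colon H\to\R$. Evaluating on the flat gives $\chi(A_Z)=0$ and $\chi(a)=g(a,\hat b)$.

By Lemma \ref{centralizer}, $H$ acts geometrically on a non-empty convex subspace $Y=X(\{b,b'\},c)$. Fix $y\in Y$. For $n\in\Z$, track the geodesic from $y$ to $a^na'a^{-n}y$ by an edge path in the Cayley graph of $H$. The projection of this path to the Cayley tree of $\langle a,a'\rangle$ passes through $a^n$. So some point $y_n$ of the geodesic is within $D$ of $a^nA_Zy$, with $D$ independent of $n$. Since $\beta$ is $1$-Lipschitz and convex,
$$\beta(y)-n\chi(a)-D\ \leq\ \beta(y_n)\ \leq\ \beta(y)+|\chi(a')| .$$
This holds for all $n\in\Z$, so $\chi(a)=0$.
\end{proof}

For an edge $vw$ write $\rho_{vw}=g(v,w)/(|v|_g|w|_g)$ for the cosine of the angle between $v$ and $w$. If the vertices of $Z$ are mutually orthogonal, the conclusion of Lemma \ref{square} reads
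\begin{equation}\label{cell}
\rho_{ab}=\sum_{z\in Z}\rho_{az}\rho_{bz}.
\end{equation}
For $Z=\emptyset$ this says that $\rho_{ab}=0$.

There is a converse. Let $Q$ be the join of the $4$-cycle with $Z$. Given an inner product on $\R^{Z\cup\{a,b\}}$, \emph{duplicate} it to a Gram form on $Q$ by giving $a'$ the same inner products as $a$, and $b'$ the same as $b$.

\begin{lemma}\label{squareconverse}
If the components of $a$ and $b$ perpendicular to $\R^Z$ are orthogonal, the duplicated form $g$ lies in $\mathcal P_Q$.
\end{lemma}

\begin{proof}
Write $a=\hat a+p$ and $b=\hat b+q$, with $p,q\in\R^Z$ and $\hat a,\hat b$ perpendicular to $\R^Z$. Send $\lambda a+\mu b+z$ to $(\lambda|\hat a|_g,\ \mu|\hat b|_g,\ z+\lambda p+\mu q)$, and do the same with $a'$ in place of $a$ or $b'$ in place of $b$. This identifies $\Cone_g$ isometrically with $T\times T\times\R^Z$, where $T$ is the tree formed by two lines meeting at a point.
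\end{proof}

\section{Universality}\label{sec:universal}

We will build a graph whose squares impose a prescribed system of equations of the form \eqref{cell}. We must also check that the solutions give non-positively curved metrics, and we begin with the tool for doing so.

\subsection{Gluing}

Call a Gram form \emph{tame} if every clique has at most $4$ vertices, every vertex has length $1$, and the Gram matrix of each clique has all its eigenvalues at least $1/8$.

\begin{lemma}\label{glue}
Let $\G$ be the union of full subgraphs $\G_1$ and $\G_2$, with every edge lying in one of them, and let $\G_0=\G_1\cap\G_2$. Let $g$ be a Gram form on $\G$ whose restriction to each $\G_i$ lies in $\mathcal P_{\G_i}$, for $i=1,2$. Then $g\in\PG$ in each of the following cases.
\begin{enumerate}
\item $\G_0$ is a clique.
\item $g$ is tame, and $\G_0$ is a disjoint union of cliques which are pairwise at distance at least $40$ both in $\G_1$ and in $\G_2$.
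\end{enumerate}
\end{lemma}

\begin{proof}
The cone $\Cone_g$ is obtained by gluing the cones of $\G_1$ and $\G_2$ along the cone of $\G_0$. By \cite[II.11.1]{BH} it suffices to show that the cone of $\G_0$ is convex in both. In case (1) this is Proposition \ref{flats}.

In case (2), let $C$ and $C'$ be two of the cliques, and work in the link associated to $\G_i$. We show that the unit spheres of $\R^C$ and $\R^{C'}$ are at distance at least $\pi$. Geodesics from $\R^C$ to $\R^{C'}$ then pass through the origin, and convexity follows.

Let $h(v)$ be the minimum of $40$ and the distance from $v$ to $C$ in $\G_i$. For a unit vector $x=\sum\lambda_vv$ supported on a clique, set
$$f(x)=\sum_v|\lambda_v|\,h(v)\Big/\sum_v|\lambda_v| .$$
On a clique, $h$ takes at most two consecutive values. Also $\|\lambda\|_1\geq|x|_g=1$. So for another unit vector $y=\sum\mu_vv$ supported on the same clique,
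$$|f(x)-f(y)|\leq2\|\lambda-\mu\|_1\leq4\|\lambda-\mu\|_2\leq4\sqrt8\,|x-y|_g\leq12\,|x-y|_g .$$
Thus $f$ is $12$-Lipschitz on the link. It equals $0$ on one sphere and $40$ on the other, and $40/12>\pi$.
\end{proof}

\begin{lemma}\label{tame}
Let $Z\cup\{a,b\}$ be a clique with $|Z|\leq2$. Suppose the vertices are given length $1$, the vertices of $Z$ are orthogonal, $|\rho_{az}|,|\rho_{bz}|\leq1/2$ for $z\in Z$, and \eqref{cell} holds. Then these numbers define a tame Gram form on the clique.
\end{lemma}

\begin{proof}
Take an orthonormal basis $Z\cup\{e,e'\}$ of a Euclidean space. The numbers are realized by vectors $a=p+\alpha e$ and $b=q+\alpha'e'$, where $p,q\in\R^Z$ satisfy $|p|^2,|q|^2\leq1/2$, and $\alpha^2,\alpha'^2\geq1/2$. Express the orthonormal basis in terms of $Z\cup\{a,b\}$. The sum of the squares of the coefficients is at most $2+3+3=8$, which gives the eigenvalue bound.
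\end{proof}

\subsection{Diagrams and wires}

\begin{definition}
A \emph{diagram} is a graph $\Delta$ together with a list of \emph{relations} $(a,b;Z)$. Here $Z\sqcup\{a,b\}$ is a clique with $|Z|\leq2$, and if $Z=\{z,z'\}$ we require that $(z,z';\emptyset)$ is also on the list. A \emph{solution} assigns a real number $\rho_e$ to each edge $e$ so that \eqref{cell} holds for every relation.
\end{definition}

Each edge of our diagrams will have a sign. An edge $ab$ has sign $0$ if $(a,b;\emptyset)$ is a relation. Certain edges specified below have sign $-$, and all others have sign $+$. A solution is \emph{regular} if every $\rho_e$ has the sign of $e$. The regular solutions form an open subset of the set of all solutions.

A \emph{cell} is a clique $Z\sqcup\{a,b\}$, where $|Z|$ is $1$ or $2$, carrying the relation $(a,b;Z)$, and also the relation $(z,z';\emptyset)$ if $Z=\{z,z'\}$. A \emph{corner} is an ordered triangle $(p,q,r)$ in which $pr$ has sign $0$ and the other two edges have sign $+$. Its \emph{value} in a solution is the pair $(\rho_{pq},\rho_{qr})$.

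A \emph{wire} is the diagram with vertices $v_1,\dots,v_{451}$, with an edge $v_iv_j$ whenever $1\leq|i-j|\leq3$, and with the relations
$$(v_i,v_{i+2};\emptyset),\qquad(v_i,v_{i+2};\{v_{i+1},v_{i+3}\}),\qquad(v_{i+1},v_{i+3};\{v_i,v_{i+2}\})$$
for all $i$ for which they make sense. The edges $v_iv_{i+3}$ have sign $-$. The \emph{ends} of the wire are the corners $(v_1,v_2,v_3)$ and $(v_{449},v_{450},v_{451})$.

\begin{lemma}\label{wire}
For any $x,y>0$ the wire has exactly one regular solution in which the first end has value $(x,y)$. In this solution the second end also has value $(x,y)$, and every $\rho_e$ is $0$, $\pm x$ or $\pm y$.
\end{lemma}

\begin{proof}
Let $x,y,z,w$ be the values on the edges $v_1v_2$, $v_2v_3$, $v_3v_4$ and $v_1v_4$. The relations on the first four vertices say that
$$xy+wz=0,\qquad xw+yz=0 .$$
If $x,y,z>0$, the first equation gives $w=-xy/z$, and the second then gives $z^2=x^2$. So $z=x$ and $w=-y$, and these values do satisfy both equations. Continuing along the wire, the values on the edges $v_iv_{i+1}$ alternate between $x$ and $y$. The number $449$ is odd, so the last corner has value $(x,y)$.
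\end{proof}

To \emph{wire} two corners of a diagram together, take a new wire and identify its ends with the two corners. The corners are allowed to overlap. The two corners then have the same value in any regular solution. To \emph{erect a corner} on an edge $qr$ of sign $+$, add a new vertex $p$ adjacent to $q$ and $r$, with the relation $(p,r;\emptyset)$.

\subsection{Arithmetic}

We first make a constant. Start with a cell $(a,b;\{c,d\})$, and call $(c,a,d)$ the \emph{master corner}. To \emph{pin} an edge of sign $+$, erect a corner on it and wire this corner to the master corner. Now do the following:
\begin{itemize}
\item wire $(c,a,d)$ to $(d,a,c)$;
\item wire $(c,a,d)$ to $(c,b,d)$;
\item pin $ab$.
\end{itemize}
In a regular solution the edges $ac$, $ad$, $bc$, $bd$ and $ab$ then have a common value $t>0$. Equation \eqref{cell} becomes $t=2t^2$, so $t=1/2$. Thus the master corner has value $(1/2,1/2)$, and every pinned edge has value $1/2$.

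To \emph{tie} two edges $qr$ and $q'r'$ of sign $+$, erect corners $(p,q,r)$ and $(p',q',r')$ on them, wire these corners together, and pin $pq$. In a regular solution this forces $\rho_{qr}=\rho_{q'r'}$. It imposes no other condition on the old edges, and it determines the values on all the new ones.

\begin{proposition}\label{circuit}
Let $W\subset(0,1/2)^n$ be the real zero set of finitely many polynomials with integer coefficients. There is a diagram $\Delta$ with the following properties.
\begin{enumerate}
\item $\Delta$ is built by adding disjoint edges and cells, erecting corners, and wiring corners together.
\item There are edges $e_1,\dots,e_n$ such that $\rho\mapsto(\rho_{e_1},\dots,\rho_{e_n})$ is a homeomorphism from the set of regular solutions onto $W$.
\item In a regular solution $|\rho_e|\leq1/2$ for every edge $e$.
\end{enumerate}
\end{proposition}

\begin{proof}
Begin with the diagram just constructed and $n$ further disjoint edges $e_1,\dots,e_n$. Write $x_i=\rho_{e_i}$. Say that an edge \emph{computes} a polynomial $F$ if its value is $F(x)$ in every regular solution. So far we have edges computing each $x_i$ and the constant $1/2$.

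Suppose that $e$ computes $F$ and $e'$ computes $F'$.
\begin{itemize}
\item Add a new cell $(a,b;\{z\})$, tie $az$ to $e$, and tie $bz$ to $e'$. Then $ab$ computes $FF'$.
\item Add a new cell $(a,b;\{z,z'\})$, tie $az$ to $e$, tie $az'$ to $e'$, and pin $bz$ and $bz'$. Then $ab$ computes $(F+F')/2$.
\end{itemize}
By repeating these steps we can compute $2^{-N}F$ for any non-zero polynomial $F$ with non-negative integer coefficients and any sufficiently large $N$. Indeed this is clear for monomials, and the class of such $F$ is closed under sums.

Write each defining equation of $W$ as $F_j=F_j'$, where $F_j$ and $F'_j$ are non-zero and have non-negative integer coefficients. For some large $N$, compute $2^{-N}F_j$ and $2^{-N}F_j'$, and tie the two resulting edges. This completes $\Delta$.

In a regular solution $x$ lies in $W$, and every $\rho_e$ is a fixed polynomial in $x$. Conversely, for $x\in W$ these polynomials define a regular solution. Products and averages of numbers in $(0,1/2]$ lie in $(0,1/2]$, so (3) holds by Lemma \ref{wire}.
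\end{proof}

\subsection{The graph}

Let $\Delta$ be as in Proposition \ref{circuit}. We enlarge it in two steps.

\emph{Squares.} For each relation $(a,b;Z)$ add two new vertices $a'$ and $b'$. Join $a'$ to $b$, to $b'$ and to $Z$, and join $b'$ to $a$ and to $Z$. Call the resulting graph $\Lambda$, and let $k$ be its number of vertices. It has no isolated vertices.

\emph{Spokes.} Take a new cycle $\Theta$ of length $5k$ and mark every fifth vertex. Join the vertices of $\Lambda$ bijectively to the marked vertices by disjoint paths of length $40$, called spokes. The resulting graph is $\G$.

The largest cliques of $\G$ have $4$ vertices.

\begin{lemma}\label{finiteout}
$\Out(\AG)$ is finite.
\end{lemma}

\begin{proof}
By the theorem of Laurence and Servatius \cite{Lau,Ser}, it suffices to show that $\lk(u)\not\subseteq\st(w)$ for $u\neq w$, and that $\G\setminus\st(w)$ is connected for all $w$. The only generators of $\Out(\AG)$ are then inversions and graph automorphisms.

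Every vertex $u$ has valence at least $2$ and lies on an edge $up$ which is not in $\Lambda$. If $\lk(u)\subseteq\st(w)$ with $w\neq u$, this edge lies on a cycle of length $3$ or $4$. But only edges of $\Lambda$ lie on such cycles.

If $w\in\Lambda$, every vertex outside $\st(w)$ lies on $\Theta$ or can be joined to $\Theta$ along its spoke, avoiding $\st(w)$. If $w\notin\Lambda$, then $\Theta\setminus\st(w)$ is connected and $\st(w)$ meets at most one spoke. Each remaining piece of that spoke contains one of its two endpoints. The endpoint in $\Lambda$ is adjacent to a vertex of $\Lambda$ on another spoke. So $\G\setminus\st(w)$ is connected in both cases.
\end{proof}

\begin{lemma}\label{necessary}
For any geometric action of $\AG$, the cosines $\rho_e$ on the edges of $\Delta$ form a solution of $\Delta$.
\end{lemma}

\begin{proof}
Let $(a,b;Z)$ be a relation, with its added vertices $a'$ and $b'$. The neighbors of $b'$ are $a$, $a'$, the vertices of $Z$, and one vertex of a spoke, which is not adjacent to $b$. So Lemma \ref{square} applies. The relations with $Z=\emptyset$ give \eqref{cell} at once. They also show that the vertices of every $Z$ are orthogonal, and so \eqref{cell} holds for all the relations.
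\end{proof}

For $x\in W$ we now define a form $g_x$ on $\G$. All vertices have length $1$. On $\Delta$ the cosines are given by the regular solution corresponding to $x$. We extend to each square by duplication, and we give the edges outside $\Lambda$ cosine $0$.

\begin{lemma}\label{sufficient}
For every $x\in W$, the form $g_x$ lies in $\PG$.
\end{lemma}

\begin{proof}
Every clique of $\G$, with its inner products, is a copy of a face of a clique as in Lemma \ref{tame}. (For a corner $(p,q,r)$, take $Z=\{p,r\}$.) So $g_x$ is a tame Gram form. We follow the construction of $\G$ and apply Lemma \ref{glue} at each step. Note that the cone of a single clique is a Euclidean space.

Adding a disjoint edge or cell, or erecting a corner, is a gluing along a clique.

To attach a wire, first attach the vertices $v_4,\dots,v_{152}$ one at a time to the first end. Then attach $v_{448},\dots,v_{300}$ one at a time to the second end. Each of these steps glues on a $4$-clique along a triangle. Call the result $\G_1$. Let $\G_2$ be the part of the wire spanned by $v_{150},\dots,v_{302}$, which is also built by gluing $4$-cliques along triangles. The graphs $\G_1$ and $\G_2$ meet in the triangles $\{v_{150},v_{151},v_{152}\}$ and $\{v_{300},v_{301},v_{302}\}$. These are at distance at least $49$ in each graph, so Lemma \ref{glue}(2) applies. This deals with $\Delta$.

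Each square, together with its set $Z$, is glued on along the clique $Z\cup\{a,b\}$. It is non-positively curved by Lemma \ref{squareconverse}. This deals with $\Lambda$.

Finally, cut every spoke at its midpoint. The part containing $\Lambda$ is obtained from $\Lambda$ by gluing on edges along vertices. The part containing $\Theta$ carries the standard form. The midpoints are pairwise at distance at least $40$ in both parts, so Lemma \ref{glue}(2) applies once more.
\end{proof}

\subsection{Proof of the main theorem}

\begin{theorem}\label{universal}
Let $W$ be a non-empty compact real algebraic set defined over $\Q$. There are a $4$-dimensional right-angled Artin group $\AG$ with $\Out(\AG)$ finite, an open and closed subset $\mathcal U\subset\DG$ not containing the standard action, and continuous maps
$$W\xrightarrow{\ s\ }\mathcal U\cap\PG\ \subset\ \mathcal U\xrightarrow{\ r\ }W$$
such that $r\circ s$ is the identity.
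\end{theorem}

\begin{proof}
After a rational affine change of coordinates we may assume that $W\subset(0,1/2)^n$. Construct $\Delta$ and $\G$ as above. Then $\Out(\AG)$ is finite by Lemma \ref{finiteout}.

Let $\Sigma$ be the set of solutions of $\Delta$, and $\Sigma_{\rm reg}$ the set of regular ones. The subset $\Sigma_{\rm reg}$ is open in $\Sigma$. By Proposition \ref{circuit} it is homeomorphic to $W$, so it is compact, and hence also closed.

By Lemma \ref{necessary}, taking cosines defines a continuous map $\pi\colon\DG\to\Sigma$. Put $\mathcal U=\pi^{-1}(\Sigma_{\rm reg})$, and let $r$ be the restriction of $\pi$ to $\mathcal U$ followed by the homeomorphism $\Sigma_{\rm reg}\to W$. In the standard action all cosines vanish, so it is not in $\mathcal U$.

Define $s(x)=g_x$. This lies in $\PG$ by Lemma \ref{sufficient} and depends continuously on $x$. By Proposition \ref{flats}, $s(x)\in\mathcal U$ and $r(s(x))=x$.
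\end{proof}

\begin{corollary}\label{complex}
For every non-empty finite simplicial complex $K$ there is a $4$-dimensional $\AG$, with $\Out(\AG)$ finite, such that the disjoint union of $K$ and a point is a retract of $\DG$. It is also a retract of any space $\mathcal X$ for which the inclusion of $\PG$ factors as a composition of continuous maps $\PG\to\mathcal X\to\DG$.
\end{corollary}

\begin{proof}
Let $K$ have vertices $1,\dots,n$. Let $W$ be the set of unit vectors in $\R^n$ whose support is a simplex of $K$. It is defined by the equation $\sum x_i^2=1$ and the vanishing of the monomials corresponding to non-simplices. The points of $W$ with non-negative coordinates form a copy of $K$, and taking absolute values of coordinates retracts $W$ onto it.

Apply Theorem \ref{universal}, and send the complement of $\mathcal U$ to the standard action. Both $K$ and the standard action lie in $\PG$, so the statement about $\mathcal X$ follows by composing with the two given maps.
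\end{proof}

\begin{remark}
Cosines are unchanged by scaling, so Theorem \ref{universal} and Corollary \ref{complex} also hold for projective classes of actions.
\end{remark}

\section{Actions and outer space}

We end by comparing $\DG$ with two spaces that are contractible, and by stating what is left open.

The outer spaces of \cite{CSV,BCV} are smaller than $\DG$. For the graphs constructed above there are no Whitehead partitions and no twists. These spaces then consist only of Salvetti complexes with right-angled cells, and they lie in the path component of the standard action. None of the actions in $\mathcal U$ can be deformed into them.

One can also pass to a larger space, by allowing all proper actions by semisimple isometries on CAT(0) spaces. The diagonal action on $X\times Y$ has squared length function $\ell_X^2+\ell_Y^2$, so the squared length functions of these actions form a convex cone. The topology in Theorem \ref{universal} is therefore caused entirely by cocompactness, which enters through Lemma \ref{centralizer}.

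We have not shown that the retraction $\DG\to\PG$ is a homotopy equivalence. If it is, Proposition \ref{dimtwo} would give contractibility of $\DG$ for all $2$-dimensional groups, the case considered in \cite{CCV}. We also do not know whether $\PG$ is always contractible in dimension $3$. There the equations \eqref{cell} have at most one term on the right, so the addition used in our circuits is not available.

\end{document}
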